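\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\bX}{{\bs{X}}}
\newcommand{\bD}{{\bs{D}}}
\newcommand{\bI}{{\bs{I}}}
\newcommand{\bJ}{{\bs{J}}}
\newcommand{\bL}{{\bs{L}}}
\newcommand{\bT}{{\bs{T}}}
\newcommand{\bU}{{\bs{U}}}
\newcommand{\be}{{\bs{e}}}
\newcommand{\br}{{\bs{r}}}
\newcommand{\bu}{{\bs{u}}}
\newcommand{\bv}{{\bs{v}}}
\newcommand{\bw}{{\bs{w}}}
\newcommand{\bx}{{\bs{x}}}
\newcommand{\bz}{{\bs{z}}}
\newcommand{\bxi}{{\bs{\xi}}}
\newcommand{\bth}{{\bs{\theta}}}
\newcommand{\Bbeta}{{\bs{\beta}}}
\newcommand{\bzero}{{\bs{0}}}
\newcommand{\tbB}{{\widetilde{\bs{B}}}}
\newcommand{\tbu}{\widetilde{\bu}}
\newcommand{\tBbeta}{\widetilde{\Bbeta}}
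\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\proofbegin}{\noindent\textbf{Proof.} }
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Def}[Lem]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Necessary and sufficient conditions for the convergence\\[1mm]
of projections of supercritical multi-type continuous\\[1mm]
state branching processes with immigration}
\end{center}
\begin{center}
Claude\\
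Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We project a supercritical and irreducible multi-type continuous state and continuous time branching process with immigration (CBI process) on a left non-Perron eigenvector of its branching mean matrix. An explicit integral test is shown to be necessary and sufficient for the almost sure convergence of the scaled projection. No $x\log(x)$ condition, no moment condition on the immigration and no restriction on the eigenvalue is assumed. For an integrable process the same test characterizes $L_1$-convergence. If the test fails, then the scaled projection is not even tight. This answers questions of Barczy, Palau and Pap. Convergence can occur when the expected critical moment is infinite, and also at half of the Perron eigenvalue. For the projection on an arbitrary vector, we characterize the existence of an almost sure asymptotic expansion with a prescribed error term. Criteria for $L_q$-convergence are given as well.
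\end{abstract}

\section{Introduction}

The theorem of Kesten and Stigum \cite{KS1} says exactly when the martingale attached to the Perron eigenvalue of a supercritical multi-type branching process converges in mean. The other eigenvalues carry martingales too, and these govern the lower order terms in the growth of the process. The classical results on them assume finite variance, see Kesten and Stigum \cite{KS2}, Athreya \cite{Ath} and Asmussen \cite{Asm2}.

We work with a $d$-type CBI process, given by the stochastic differential equation
\begin{equation}\label{SDE}
 \bX_t=\bX_0+\int_0^t\tbB\bX_u\,\dd u+\bL_t+\bI_t,\qquad t\geq0,
\end{equation}
where the branching noise $\bL$ and the immigration $\bI$ are
\begin{align*}
 \bL_t&:=\sum_{\ell=1}^d\int_0^t\sqrt{2c_\ell X_{u,\ell}}\,\dd W_{u,\ell}\,\be_\ell
   +\sum_{\ell=1}^d\int_0^t\!\int_{\cU_d}\int_0^\infty\bz\one_{\{y\leq X_{u-,\ell}\}}\,\widetilde N_\ell(\dd u,\dd\bz,\dd y),\\
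 \bI_t&:=t\Bbeta+\int_0^t\!\int_{\cU_d}\br\,M(\dd u,\dd\br).
\end{align*}
Here $\cU_d:=[0,\infty)^d\setminus\{\bzero\}$, the $\be_\ell$ are the coordinate vectors, and the $W_{\cdot,\ell}$ are standard Wiener processes. The Poisson random measures $N_\ell$ and $M$ have intensities $\dd u\,\mu_\ell(\dd\bz)\,\dd y$ and $\dd u\,\nu(\dd\br)$, and $\widetilde N_\ell$ is $N_\ell$ compensated. These noises and $\bX_0$ are independent. Put $\mu:=\mu_1+\dots+\mu_d$. Suppose that $\tbB$ is irreducible and that its Perron eigenvalue $s$ is positive. If $\bv\in\CC^d$ is a left eigenvector, $\bv^\top\tbB=\lambda\bv^\top$, then we write
\begin{equation}\label{Y}
 Y_t:=\ee^{-\lambda t}\bv^\top\bX_t,\qquad a:=\Re(\lambda).
\end{equation}

Without immigration, the case $\lambda=s$ was settled by Kyprianou, Palau and Ren \cite{KPR}. Barczy, Palau and Pap \cite[Theorem 3.1]{BPP} extended their result to processes for which $\bX_0$ and $\nu$ have finite first moments. For $a\in(s/2,s)$ they proved that $Y_t$ converges almost surely and in $L_1$ if, in addition,
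\begin{equation}\label{BPPcond}
 \int_{\{\|\bz\|>1\}}\|\bz\|^{s/a}\,\mu(\dd\bz)<\infty .
\end{equation}
In \cite[Remark 3.2]{BPP} they asked whether either kind of convergence holds when \eqref{BPPcond} fails. They also proposed the study of $\bv^\top\bX_t$ for arbitrary $\bv\in\CC^d$.

The later work on non-Perron eigenvalues known to us gives sufficient conditions for convergence, or describes fluctuations. The same authors \cite{BPP2} obtained mixed normal limits for $a\leq s/2$ under a fourth moment condition, and conditions for the limit of $Y_t$ to be atomless. Kolesko, Meiners and Tomic \cite{KMT} proved $L_q$-boundedness of the analogous martingales of multi-type general branching processes under a $q$-th moment condition with $s/a<q\leq2$. For fluctuations in finite variance settings see Yang \cite{Yang} and Hou and Yang \cite{HY}, and for a particle system with heavy-tailed branching see Marks and Mi{\l}o\'s \cite{MM}. Sharp moment conditions are available for the Perron martingale: see Asmussen \cite{Asm1} and Liu, Ren and Song \cite{LRS} for its almost sure rate of convergence, and Xiao, Li and Liang \cite{XLL} for its moments.

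Our main result, Theorem \ref{main}, answers both questions of \cite[Remark 3.2]{BPP}. Let $\lambda\ne s$, and leave aside the elementary case $\bv^\top\bL\equiv0$ (Remark \ref{degenerate}). Then $Y_t$ converges almost surely if and only if $\int\log^+\|\br\|\,\nu(\dd\br)<\infty$ and
\begin{equation}\label{test}
 \int_0^\infty m(t)\biggl[\ee^{-2at}\sum_{\ell=1}^dc_\ell|v_\ell|^2+\int_{\cU_d}\bigl(1\wedge\ee^{-2at}|\bv^\top\bz|^2\bigr)\mu(\dd\bz)\biggr]\dd t<\infty .
\end{equation}
The function $m$ is defined in \eqref{m} through the Perron eigenvalues of truncated versions of $\tbB$. For an integrable process, almost sure convergence and $L_1$-convergence are equivalent. Under the $x\log(x)$ condition on $\mu$, the test \eqref{test} reduces to
\begin{equation}\label{simple}
 a>\frac s2\qquad\text{and}\qquad\int_{\{|\bv^\top\bz|>1\}}|\bv^\top\bz|^{s/a}\,\mu(\dd\bz)<\infty .
\end{equation}
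Without that condition, neither half of \eqref{simple} is necessary, see Remark \ref{examples}.

Theorem \ref{general} deals with an arbitrary vector $\bv$ and an arbitrary Jordan structure of $\tbB$. For each $a\in(s/2,s)$ and $\kappa\in\RR$, it says exactly when $\bv^\top\bX_t=\bv^\top\ee^{t\tbB}\bxi+o(t^\kappa\ee^{at})$ almost surely for some random vector $\bxi$. Theorem \ref{Lq} concerns $L_q$-convergence. In particular, it replaces the sufficient condition for the $L_2$-convergence of $Y_t$ in \cite[Theorem 3.4]{BPP} by a necessary and sufficient one.

Section \ref{sec_CBI} collects definitions and known facts, and Section \ref{sec_main} contains the three theorems with their proofs. The tools are proved in three appendices, which do not depend on Section \ref{sec_main}. Appendix \ref{app_growth} shows that $m$ is the growth rate of the process, Appendix \ref{app_int} gives a three-series type lemma, and Appendix \ref{app_conc} contains concentration estimates.

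Several ingredients are borrowed. Splitting the jumps at a time dependent level is the method of \cite{KPR,BPP}. Theorem \ref{growth} is a Seneta--Heyde theorem, with predecessors in Grey \cite{Grey}, Hoppe \cite{Hoppe}, Ren, Song and Zhang \cite{RSZ} and, for single-type CBI processes, Foucart, Ma and Yuan \cite{FMY}. Norming by truncated means is classical for a single type, see Asmussen and Hering \cite[Chapter II]{AH}. The key step here is that tightness of $(Y_t)$ forces the corresponding martingale without immigration to be bounded in $L_q$ for some $q>1$. It rests on a concentration inequality, and is related in spirit to tail estimates for fixed points of the smoothing transform, see Durrett and Liggett \cite{DL}.

Two boundary questions are not settled here. For $L_q$-convergence with $q=s/a\in(1,2)$, we prove our condition to be necessary only under the $x\log(x)$ condition. For vectors that are not eigenvectors we do not treat error terms with $a=s/2$, where laws of the iterated logarithm take over \cite{Asm2,HY}.

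\section{Multi-type CBI processes}\label{sec_CBI}

We write $\RR_+:=[0,\infty)$ and $\|\cdot\|$ for the Euclidean norm. The letter $C$ denotes positive constants which may change from line to line, and $f\asymp g$ means $f/C\leq g\leq Cf$. The spectrum of a matrix $\bs A$ is $\sigma(\bs A)$, and $s(\bs A)$ is the largest real part of its eigenvalues. Integrals against $\mu_\ell$, $\mu$ and $\nu$ are over $\cU_d$ unless indicated otherwise.

\begin{Def}
The parameters in \eqref{SDE} are admissible if $c_\ell\in\RR_+$, $\Bbeta\in\RR_+^d$,
\[
 \int(1\wedge\|\br\|)\,\nu(\dd\br)<\infty,\qquad
 \int\Bigl(\|\bz\|\wedge\|\bz\|^2+\sum_{i\ne\ell}z_i\Bigr)\mu_\ell(\dd\bz)<\infty,\quad \ell=1,\dots,d,
\]
and the real matrix $\tbB=(\widetilde b_{i,\ell})$ satisfies $\widetilde b_{i,\ell}\geq\int z_i\,\mu_\ell(\dd\bz)$ for $i\ne\ell$.
\end{Def}

This is the class of parameters in \cite[Definition 2.2]{BPP}, written in terms of $\tbB$. Let $\PP_\bx$ refer to the process started from $\bx$, and $\PP^\circ_\bx$ to the process started from $\bx$ with $\Bbeta=\bzero$ and $\nu=0$. A CBI process is a conservative Feller process with
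\begin{equation}\label{Laplace}
 \EE_\bx\bigl(\ee^{-\bth^\top\bX_t}\bigr)=\exp\biggl\{-\bx^\top\bs k(t,\bth)-\int_0^t\psi(\bs k(u,\bth))\,\dd u\biggr\},\qquad\bth\in\RR_+^d,
\end{equation}
see \cite[Theorem 2.7]{DFS}. Here $\psi(\bth)=\Bbeta^\top\bth+\int(1-\ee^{-\bth^\top\br})\,\nu(\dd\br)$, the function $\bs k$ does not depend on $(\Bbeta,\nu)$, and $\bs k(t+u,\cdot)=\bs k(t,\bs k(u,\cdot))$. Hence a sum of independent CBI processes with the same branching parameters is again a CBI process, and the functions $\psi$ add up. We call this property additivity.

The representation \eqref{SDE} is proved in \cite[Theorem 4.6 and Section 5]{BLP}, see also \cite[Section 1]{BPP}, under the condition
\begin{equation}\label{mean}
 \EE\|\bX_0\|+\int\|\br\|\,\nu(\dd\br)<\infty .
\end{equation}
In general, one conditions on $\bX_0$ and inserts one by one the atoms of $M$ with $\|\br\|>1$, which form a discrete set in time. The exponential formula for $M$ shows that the resulting process satisfies \eqref{Laplace}. Let $(\cF_t)$ be the usual augmentation of the filtration generated by $\bX_0$ and the noises. With $\bU:=\bL+\bI$, integration by parts gives
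\begin{equation}\label{voc}
 \bX_t=\ee^{t\tbB}\bX_0+\int_0^t\ee^{(t-u)\tbB}\,\dd\bU_u,\qquad
 Y_t=Y_0+\int_0^t\ee^{-\lambda u}\bv^\top\dd\bU_u .
\end{equation}
Under \eqref{mean}, put $\tBbeta:=\Bbeta+\int\br\,\nu(\dd\br)$. Then $\ee^{-t\tbB}\bX_t-\int_0^t\ee^{-u\tbB}\tBbeta\,\dd u$ is a martingale \cite[Lemma 2.6]{BPP}, and hence so is $Y_t-\EE(Y_t)$.

\begin{Def}
The process is irreducible if $\tbB$ is irreducible, and supercritical if $s:=s(\tbB)>0$. It is non-trivial if $\PP(\bX_0\ne\bzero)>0$ or $(\Bbeta,\nu)\ne(\bzero,0)$.
\end{Def}

\emph{From now on, $(\bX_t)_{t\in\RR_+}$ is a non-trivial, supercritical and irreducible CBI process with admissible parameters. Further moment conditions are assumed only where stated.}

By the Perron--Frobenius theorem, $\ee^{t\tbB}$ has positive entries for $t>0$, the eigenvalue $s$ is simple, and all other eigenvalues have smaller real parts. Let $\bu$ and $\tbu$ be positive left and right eigenvectors for $s$ with $\bu^\top\tbu=1$. Then $\ee^{-st}\ee^{t\tbB}\to\tbu\bu^\top$. Under \eqref{mean} it follows that $\EE\|\bX_t\|\leq C\ee^{st}$ for $t\geq0$, and $\EE(X_{t,\ell})\asymp\ee^{st}$ for $t\geq1$. We will use the event of unbounded growth
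\[
 S:=\Bigl\{\sup_{t\geq0}\|\bX_t\|=\infty\Bigr\}
\]
and the two conditions
\begin{align}
 &\int\log^+\|\br\|\,\nu(\dd\br)<\infty,\label{log}\\
 &\int\|\bz\|\log^+\|\bz\|\,\mu(\dd\bz)<\infty.\label{xlogx}
\end{align}

Next we define the norming function. For $x\geq1$, let $\bT_x$ be the matrix whose $\ell$-th column is $\int_{\{\|\bz\|>x\}}\bz\,\mu_\ell(\dd\bz)$. The matrices $\tbB_x:=\tbB-\bT_x$ have non-negative off-diagonal entries and increase to $\tbB$, so $s(\tbB_x)\uparrow s$. Fix $x_0\geq1$ with $s(\tbB_{x_0})\geq s/2$, and define $m:\RR_+\to[x_0,\infty)$ by
\begin{equation}\label{m}
 \int_{x_0}^{m(t)}\frac{\dd x}{x\,s(\tbB_x)}=t .
\end{equation}
Thus $m'=s(\tbB_m)\,m$ almost everywhere. Consequently $m(t+h)\geq\ee^{sh/2}m(t)$, and for each $\varepsilon>0$,
\begin{equation}\label{mratio}
 C_\varepsilon^{-1}\ee^{(s-\varepsilon)h}\leq\frac{m(t+h)}{m(t)}\leq\ee^{sh},\quad t,h\geq0,\qquad\quad\lim_{t\to\infty}\frac{m(t+h)}{m(t)}=\ee^{sh}.
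\end{equation}
By Theorem \ref{growth}, $m(t)\asymp\ee^{st}$ if and only if \eqref{xlogx} holds. For $a,\kappa\in\RR$ and $\bw\in\CC^d$, put $\rho(t):=(1+t)^\kappa\ee^{at}$ and
\begin{align*}
 \cI_{a,\kappa}(\bw)&:=\int_0^\infty m(t)\biggl[\frac1{\rho(t)^2}\sum_{\ell=1}^dc_\ell|w_\ell|^2+\int\Bigl(1\wedge\frac{|\bw^\top\bz|^2}{\rho(t)^2}\Bigr)\mu(\dd\bz)\biggr]\dd t,\\
 \cJ_{a,\kappa}(\bw)&:=\int_0^\infty m(t)\,\mu\bigl(|\bw^\top\bz|>\rho(t)\bigr)\,\dd t .
\end{align*}
These quantities depend only on the branching parameters. The integral in \eqref{test} is $\cI_{a,0}(\bv)$.

\begin{Def}
For $\bw\in\CC^d$ let $C_{\bw,\ell}:=2c_\ell|w_\ell|^2+\int|\bw^\top\bz|^2\mu_\ell(\dd\bz)\in[0,\infty]$. A vector $\bv\in\CC^d$ is degenerate if $C_{\bw,\ell}=0$ for all $\ell$ and all $\bw=(\tbB^\top)^j\bv$, $j\geq0$.
\end{Def}

By \eqref{voc}, the branching noise has no effect on the projection on a degenerate vector. For an eigenvector, only $j=0$ needs to be checked.

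Finally, we list the martingale facts that we use, see, e.g., \cite[Chapters 1 and 2]{LS}. For a complex local martingale $Z$ with $Z_0=0$, the brackets $[Z]$ and $\langle Z\rangle$ are the sums of those of its real and imaginary parts. A counting process with continuous compensator has a finite limit almost surely exactly where its compensator has. A local martingale with bounded jumps converges almost surely on $\{\langle Z\rangle_\infty<\infty\}$, and is almost surely unbounded on $\{\langle Z\rangle_\infty=\infty\}$. The Burkholder--Davis--Gundy (BDG) inequality states that $\EE\sup_t|Z_t|^q\asymp\EE[Z]_\infty^{q/2}$ for $q\geq1$. For $q\geq2$ one also has
\begin{equation}\label{Rosenthal}
 \EE[Z]_\infty^{q/2}\asymp\EE\langle Z\rangle_\infty^{q/2}+\EE\sum_t|\Delta Z_t|^q .
\end{equation}

\section{Main results}\label{sec_main}

We begin with almost sure and $L_1$-convergence for the non-Perron eigenvalues. Almost sure convergence for $\lambda=s$ is covered by Theorem \ref{growth}.

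\begin{Thm}\label{main}
Let $\lambda\in\sigma(\tbB)\setminus\{s\}$, let $\bv$ be a non-degenerate left eigenvector for $\lambda$, and let $Y_t$ and $a$ be as in \eqref{Y}. The following are equivalent:
\begin{enumerate}
 \item[\rm(i)] \eqref{log} holds and $\cI_{a,0}(\bv)<\infty$;
 \item[\rm(ii)] $Y_t$ converges almost surely to a complex random variable $w_\bv$ as $t\to\infty$;
 \item[\rm(iii)] the family of random variables $\{Y_t:t\in\RR_+\}$ is tight;
 \item[\rm(iv)] $\PP(S\cap\{\sup_t|Y_t|<\infty\})>0$.
\end{enumerate}
In this case $w_\bv=\bv^\top\bX_0+\int_0^\infty\ee^{-\lambda u}\bv^\top\dd\bU_u$, and $w_\bv=0$ outside $S$, while
\begin{equation}\label{noatom}
 \PP(S\cap\{w_\bv=\zeta\})=0\qquad\text{for every }\zeta\in\CC.
\end{equation}
If \eqref{mean} holds, then {\rm(i)--(iv)} are also equivalent to
\begin{enumerate}
 \item[\rm(v)] $Y_t$ converges in $L_1$ as $t\to\infty$,
\end{enumerate}
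and they imply $\EE(w_\bv)=\bv^\top(\EE(\bX_0)+\lambda^{-1}\tBbeta)$.

If $a<s/2$, then $\cI_{a,0}(\bv)=\infty$. If $a>s/2$, then $\cI_{a,0}(\bv)<\infty$ if and only if
\[
 \int_{\{|\bv^\top\bz|>1\}}m\bigl(a^{-1}\log|\bv^\top\bz|\bigr)\,\mu(\dd\bz)<\infty .
\]
Under \eqref{xlogx}, $\cI_{a,0}(\bv)<\infty$ is equivalent to \eqref{simple}.
\end{Thm}

\proofbegin
We start with the last paragraph. Since $\bv$ is non-degenerate, the integrand in \eqref{test} is at least $m(t)(1\wedge\ee^{-2at})/C$. By \eqref{mratio}, the integral is infinite if $a<s/2$. It is also infinite if $a=s/2$ and $m(t)\asymp\ee^{st}$. For $a>s/2$ apply Lemma \ref{series}(a).

(i)$\Rightarrow$(ii). We have $s/2\leq a<s$. The convergence and the formula for $w_\bv$ follow from \eqref{voc} and Lemma \ref{series}(c) with $g(u)=\ee^{-\lambda u}$. Outside $S$ the process $\bX$ is bounded, so $w_\bv=0$ there.

(ii)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iv) hold because the paths are locally bounded and $\PP(S)>0$ by Theorem \ref{growth}.

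(iv)$\Rightarrow$(i). Lemma \ref{conc}(c) gives \eqref{log}. Let $\tau_n:=\inf\{t:\|\bX_t\|\geq n\}$, which is finite on $S$. If $a\leq0$, then the strong Markov property and Lemma \ref{conc}(b) give, for $K\geq1$,
\[
 \PP\Bigl(S\cap\Bigl\{\sup_t|Y_t|\leq K\Bigr\}\Bigr)\leq\PP\bigl(\tau_n<\infty,\ |\bv^\top\bX_{\tau_n+1}|\leq K\bigr)\leq CKn^{-1/2}.
\]
Letting $n\to\infty$ contradicts (iv). So $0<a<s$, and Lemma \ref{series}(c) yields $\cI_{a,0}(\bv)<\infty$.

(iii)$\Rightarrow$(i). Take $\varepsilon$ and $t_0$ from \eqref{lower}, and $K\geq1$ such that $\PP(|Y_t|>K)\leq\varepsilon/2$ for all $t$. We use the functions $\Theta$ defined in \eqref{Theta}. For $t\geq t_0$ and $h\geq0$, the Markov property at time $t$ and Lemma \ref{conc}(a) give
\[
 \frac\varepsilon2\leq\PP\Bigl(\min_\ell X_{t,\ell}\geq\varepsilon m(t),\ |\bv^\top\bX_{t+h}|\leq K\ee^{a(t+h)}\Bigr)
 \leq C\bigl(\varepsilon m(t)\,\Theta_{\bv,h}(K\ee^{a(t+h)})\bigr)^{-1/2}.
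\]
Hence
\begin{equation}\label{key}
 \sup_{t\geq t_0,\ h\geq0}m(t)\,\Theta_{\bv,h}(K\ee^{a(t+h)})<\infty .
\end{equation}
The function $\Theta_{\bv,1}$ is non-increasing, and it is positive by Lemma \ref{conc}(b). Since $m(t)\to\infty$, \eqref{key} forces $a>0$. Now let $q\in(1,2]$ satisfy $qa<s$. Such $q$ exist because $\lambda\ne s$. Under $\PP^\circ_\bx$ the process $Y$ is a martingale, so \eqref{key}, Lemma \ref{moment} with $t=t_0$, and Doob's inequality give
\begin{equation}\label{Lqbound}
 \EE^\circ_\bx\sup_{h\geq0}|Y_h-\bv^\top\bx|^q\leq C(1+\|\bx\|),\qquad\bx\in\RR_+^d .
\end{equation}
In particular, (iv) holds under $\PP^\circ_{\be_1}$. By the previous step, $\cI_{a,0}(\bv)<\infty$.

It remains to prove \eqref{log}. Under $\PP^\circ_{\be_\ell}$ the martingale $Y$ converges in $L_q$. Its limit is not constant, because $Y_1$ is not constant by Lemma \ref{conc}(b). It follows that $\liminf_{h\to\infty}\Theta_{\bv,h,\ell}(\ee^{ah})>0$. Indeed, otherwise the L\'evy--Khintchine formula would show that the modulus of the characteristic function of $Y_h$ tends to $1$ pointwise along a subsequence. So Lemma \ref{conc}(a) and \eqref{Thetascale} give
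\begin{equation}\label{spread}
 \limsup_{h\to\infty}\,\sup_{\zeta\in\CC}\PP_\bx(|Y_h-\zeta|\leq R)\leq CR\|\bx\|^{-1/2},\qquad R\geq1,\ \bx\in\cU_d .
\end{equation}
Suppose that \eqref{log} fails. By Theorem \ref{growth}, $\sigma_n:=\inf\{t\geq n:\|\bX_t\|\geq\ee^{4at}\}$ is almost surely finite. The strong Markov property, Fatou's lemma and \eqref{spread} with $R=K\ee^{a\sigma_n}$ give
\[
 \limsup_{t\to\infty}\PP(|Y_t|\leq K)\leq CK\,\EE\bigl(\ee^{a\sigma_n}\|\bX_{\sigma_n}\|^{-1/2}\bigr)\leq CK\ee^{-an}.
\]
For large $n$ this contradicts the choice of $K$. Thus (i)--(iv) are equivalent.

Assume now that they hold. Then \eqref{spread} gives $\sup_\zeta\PP_\bx(w_\bv=\zeta)\leq C\|\bx\|^{-1/2}$. On $\{\tau_n<\infty\}$, the limit $w_\bv$ is $\ee^{-\lambda\tau_n}$ times the limit belonging to the process restarted at $\tau_n$. Hence $\PP(S\cap\{w_\bv=\zeta\})\leq Cn^{-1/2}$ for every $n$, which proves \eqref{noatom}.

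Clearly (v)$\Rightarrow$(iii). For the converse we prove more, for later use: \emph{if {\rm(i)} and \eqref{mean} hold, $1\leq q<s/a$, and}
\begin{equation}\label{initq}
 \EE|\bv^\top\bX_0|^q+\int_{\{|\bv^\top\br|>1\}}|\bv^\top\br|^q\,\nu(\dd\br)<\infty,
\end{equation}
\emph{then $Y_t\to w_\bv$ in $L_q$.} For $q=1$, condition \eqref{initq} follows from \eqref{mean}.

Note that $q<2$, and that \eqref{Lqbound} extends to $q=1$ by Jensen's inequality. By Lemma \ref{series}(a) and \eqref{mratio}, $\int_{\{|\bv^\top\bz|>1\}}|\bv^\top\bz|^q\mu(\dd\bz)<\infty$. Therefore $\EE_\bzero|Y_1|^q<\infty$. To see this, apply the BDG inequality to $Y_t-\EE_\bzero(Y_t)$ on $[0,1]$. The continuous part and the jumps with $|\bv^\top\Delta\bX_t|\leq1$ have integrable quadratic variation. For the other jumps use $(\sum|\Delta Y_t|^2)^{q/2}\leq\sum|\Delta Y_t|^q$.

Let $\bX^{(0)},\bX^{(1)},\dots$ be independent processes without immigration, where $\bX^{(0)}_0$ has the law of $\bX_0$, and $\bX^{(k)}_0$ has the law $\PP_\bzero(\bX_1\in\cdot)$ for $k\geq1$. By \eqref{Laplace}, for $n\in\NN$ the vector $\bX_n$ has the law of $\sum_{k=0}^n\bX^{(k)}_{n-k}$. (This is an iteration of \cite[Lemma A.1]{BPP}.) Hence $|Y_n|$ is stochastically dominated by
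\[
 \sum_{k=0}^\infty\ee^{-ak}\sup_{h\geq0}\bigl|\ee^{-\lambda h}\bv^\top\bX^{(k)}_h\bigr| .
\]
This variable is in $L_q$ by \eqref{Lqbound} and Minkowski's inequality. So $(|Y_n|^q)_{n\in\NN}$ is uniformly integrable, and $Y_n\to w_\bv$ in $L_q$. Finally, $Y_t-\EE(Y_t)$ is a martingale and $\EE(Y_t)\to\bv^\top(\EE(\bX_0)+\lambda^{-1}\tBbeta)$. This gives the convergence along real $t$ and the formula for $\EE(w_\bv)$.
\proofend

\begin{Rem}\label{degenerate}
If the eigenvector $\bv$ is degenerate, then $Y_t=Y_0+\int_0^t\ee^{-\lambda u}\bv^\top\dd\bI_u$. This is constant in $t$ if $\bv^\top\bI\equiv0$. Otherwise it converges almost surely if and only if $a>0$ and $\int\log^+|\bv^\top\br|\,\nu(\dd\br)<\infty$. Sufficiency is proved as \eqref{Iconv}, with $|\bv^\top\br|$ in place of $\|\br\|$. If the condition fails and $\nu(\bv^\top\br\ne0)>0$, then $Y$ has infinitely many jumps exceeding some fixed size. If $\nu(\bv^\top\br\ne0)=0$, then $Y_t-Y_0=\bv^\top\Bbeta\int_0^t\ee^{-\lambda u}\dd u$, which converges only for $a>0$. Under \eqref{mean}, almost sure and $L_1$-convergence are again equivalent, since $Y_t-\EE(Y_t)$ is a martingale and $Y$ has integrable total variation when $a>0$.
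\proofend
\end{Rem}

The next remark shows that $m(t)$ cannot be replaced by $\ee^{st}$ in \eqref{test}.

\begin{Rem}\label{examples}
Let $d=2$, $c_1=c_2=1$, $\bX_0=\be_1$, $\Bbeta=\bzero$, $\nu=0$ and
\[
 \tbB=\begin{pmatrix}\alpha&1\\1&\alpha\end{pmatrix},\qquad s=\alpha+1,\qquad\lambda=\alpha-1,\qquad\bv=(1,-1)^\top,\qquad\alpha\geq3.
\]
For $b\geq0$, let $\varpi$ be the image of $\frac b2(y\log y)^{-2}\one_{\{y>\ee^{b+1}\}}\dd y$ under $y\mapsto(y,y)^\top$. Note that $\bv^\top\bz=0$ on the support of $\varpi$. In both examples below the parameters are admissible and $s(\tbB_x)=s-b/\log x+O((\log x)^{-2})$. So \eqref{m} gives $m(t)\asymp(1+t)^{-b/s}\ee^{st}$.

(1) Let $\alpha=3$, so that $\lambda=s/2$, and let $\mu_1=\mu_2=\varpi$. Then $Y_t$ converges almost surely and in $L_1$ if and only if $b>s$.

(2) Let $\alpha>3$, and let $\mu_\ell$ be the sum of $\varpi$ and the image of $y^{-1-s/\lambda}\one_{\{y>1\}}\dd y$ under $y\mapsto y\be_\ell$. The integral in \eqref{simple} is infinite for every $b$. However, $\cJ_{\lambda,0}(\bv)\asymp\int_0^\infty m(t)\ee^{-st}\dd t$, so again $Y_t$ converges almost surely and in $L_1$ if and only if $b>s$.

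In both cases the limit is non-zero almost surely on $S$. Heavy jumps which $\bv$ does not see make the population smaller than its mean, and this damps the noise which $\bv$ does see.
\proofend
\end{Rem}

We turn to an arbitrary $\bv\in\CC^d$. Let $\bs P_\lambda$ be the spectral projection of $\tbB$ for $\lambda\in\sigma(\tbB)$, and put $\bv_{\lambda,j}^\top:=\bv^\top\bs P_\lambda(\tbB-\lambda)^j$ for $j=0,\dots,d-1$. The non-zero $\bv_{\lambda,j}$ form Jordan chains for distinct eigenvalues, so they are linearly independent. Moreover,
\begin{equation}\label{Jordan}
 \bv^\top\ee^{t\tbB}=\sum_{\lambda\in\sigma(\tbB)}\sum_{j=0}^{d-1}\frac{t^j}{j!}\,\ee^{\lambda t}\,\bv_{\lambda,j}^\top .
\end{equation}
In the next theorem $a$ is a free parameter.

\begin{Thm}\label{general}
Let $\bv\in\CC^d$ be non-degenerate, $a\in(s/2,s)$ and $\kappa\in\RR$. Put $\kappa(\lambda,j):=\kappa-j$ if $\Re(\lambda)=a$, and $\kappa(\lambda,j):=\kappa$ otherwise. The following are equivalent:
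\begin{enumerate}
 \item[\rm(i)] \eqref{log} holds, and $\cJ_{a,\kappa(\lambda,j)}(\bv_{\lambda,j})<\infty$ for all $\lambda$ and $j$;
 \item[\rm(ii)] there is a $\CC^d$-valued random vector $\bxi$ such that, almost surely,
 \[
  \bv^\top\bX_t=\bv^\top\ee^{t\tbB}\bxi+o(t^\kappa\ee^{at})\qquad\text{as }t\to\infty;
 \]
 \item[\rm(iii)] there is a $\CC^d$-valued random vector $\bxi$ such that $\bv^\top\bX_t=\bv^\top\ee^{t\tbB}\bxi+O(t^\kappa\ee^{at})$ on a subset of $S$ of positive probability.
\end{enumerate}
Under \eqref{xlogx}, for any $\bw\in\CC^d$ and $\kappa'\in\RR$, $\cJ_{a,\kappa'}(\bw)$ is finite if and only if
\[
 \int_{\{|\bw^\top\bz|>2\}}\biggl(\frac{|\bw^\top\bz|}{(\log|\bw^\top\bz|)^{\kappa'}}\biggr)^{s/a}\mu(\dd\bz)<\infty .
\]
\end{Thm}

For $\bv=\bu$ and $\kappa=0$, this is the CBI version of the rate of convergence theorems in \cite{Asm1,LRS}.

\medskip
\proofbegin
The last assertion follows from Lemma \ref{series}(a), and (ii)$\Rightarrow$(iii) is clear. Let $\rho(t)=(1+t)^\kappa\ee^{at}$.

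(i)$\Rightarrow$(ii). We show that, whenever $\bv_{\lambda,j}\ne\bzero$,
\begin{equation}\label{term}
 \int_0^t(t-u)^j\ee^{\lambda(t-u)}\bv_{\lambda,j}^\top\dd\bU_u=\ee^{\lambda t}P(t)+o(\rho(t))
\end{equation}
almost surely, with a random polynomial $P$ of degree at most $j$. This suffices by \eqref{voc} and \eqref{Jordan}. Indeed, by linear independence of the non-zero $\bv_{\lambda,i}$, any linear combination of such terms $\ee^{\lambda t}P(t)$ equals $\bv^\top\ee^{t\tbB}\bxi$, with $\bxi$ a linear function of the coefficients.

Put $g(u):=1/\rho(u)$ if $\Re(\lambda)\ne a$, and $g(u):=(1+u)^{j-\kappa}\ee^{-\lambda u}$ if $\Re(\lambda)=a$. By Lemma \ref{series}(a) and (c), $R_t:=-\int_t^\infty g(u)\bv_{\lambda,j}^\top\dd\bU_u$ is well defined and tends to $0$ almost surely.

Let $\Re(\lambda)\ne a$ and $f(t,u):=(t-u)^j\ee^{\lambda(t-u)}\rho(u)$. The left side of \eqref{term} equals
\[
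 \int_0^tf(t,u)\,\dd R_u=f(t,t)R_t-f(t,0)R_0-\int_0^t\partial_uf(t,u)R_u\,\dd u .
\]
The first term is $o(\rho(t))$, and the second has the form $\ee^{\lambda t}P(t)$. For some $\varepsilon>0$, the bound $|\partial_uf(t,u)|\leq C\rho(t)\ee^{-\varepsilon|t-u|}$ holds for $u\leq t$ if $\Re(\lambda)<a$, and for $u\geq t$ if $\Re(\lambda)>a$. In the first case the last integral is $o(\rho(t))$. In the second case write it as $\int_0^\infty-\int_t^\infty$. Here the first part has the form $\ee^{\lambda t}P(t)$ and the second is $o(\rho(t))$.

Let $\Re(\lambda)=a$. For each $b\in\RR$, integration by parts shows that $\int_0^t(1+u)^b\dd R_u$ is a random constant plus $o(t^b)$. Writing $t-u=(1+t)-(1+u)$, we see that the left side of \eqref{term} is
\[
 \ee^{\lambda t}\sum_{i=0}^j\binom ji(-1)^i(1+t)^{j-i}\int_0^t(1+u)^{i-j+\kappa}\,\dd R_u=\ee^{\lambda t}\bigl(P(t)+o(t^\kappa)\bigr).
\]

(iii)$\Rightarrow$(i). Put $\bD_t:=\bX_t-\ee^{t\tbB}\bxi$ and $A:=S\cap\{\bv^\top\bD_t=O(\rho(t))\}$, so that $\PP(A)>0$. On $A$ we have $\bv^\top\bX_t=O(\ee^{st})$, hence \eqref{log} holds by Lemma \ref{conc}(c). The main step is the following.

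\smallskip
\emph{Claim. Let $\bw\in\CC^d$ satisfy $\bw^\top\bD_t=O(\rho(t))$ almost surely on $A$. Suppose that either}
\begin{enumerate}
 \item[(1)] \emph{$H(t)=h_0$ with a constant $h_0\geq0$, or}
 \item[(2)] \emph{$H(t)=\theta t$ with $\theta\in[0,1]$, and $\bw^\top=\bw^\top\bs P_\lambda$ for some $\lambda\in\sigma(\tbB)$ with $\Re(\lambda)=a$.}
\end{enumerate}
\emph{Then $\bw^\top\ee^{H(t)\tbB}\bD_t=O(\rho(t+H(t)))$ almost surely on $A$.}

\smallskip
Since $\bxi$ may depend on the whole path, we first construct an $\cF_t$-measurable approximation $\pi_{t,h}$ of $\bw^\top\ee^{(t+h)\tbB}\bxi$, for $t\geq1$ and $h\in H([0,t])$. In case (1), analyticity shows that $\bw^\top\ee^{h_0\tbB}$ is a finite linear combination $\sum_i\gamma_i\bw^\top\ee^{-u_i\tbB}$ with $u_i\in[0,1]$. We put $\pi_{t,h_0}:=\sum_i\gamma_i\bw^\top\bX_{t-u_i}$. In case (2), $u\mapsto\ee^{-\lambda u}\bw^\top\ee^{u\tbB}\bxi$ is a polynomial of degree less than $d$. With the Lagrange basis polynomials $\gamma_i(\cdot)$ of the nodes $i/d$, $i=1,\dots,d$, we put
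\[
 \pi_{t,h}:=\sum_{i=1}^d\gamma_i(1+h/t)\,\ee^{\lambda(t+h-it/d)}\,\bw^\top\bX_{it/d}.
\]
In both cases, $\pi_{t,h}-\bw^\top\ee^{(t+h)\tbB}\bxi$ is given by the same formula as $\pi_{t,h}$, with $\bD$ in place of $\bX$.

For $K\geq1$, let $A_K$ be the subset of $A$ on which $|\bw^\top\bD_t|\leq K\rho(t)$ for all $t\geq0$, and $m(t)/K\leq X_{t,\ell}\leq Km(t)$ for all $t\geq K$ and all $\ell$. By Theorem \ref{growth}, $A_K$ increases to $A$ up to a null set. Fix $K$ with $\PP(A_K)>0$. There is a constant $K'$ such that on $A_K$, for all $t\geq1$ and $h\in H([0,t])$,
\begin{equation}\label{predict}
 |\pi_{t,h}-\bw^\top\ee^{(t+h)\tbB}\bxi|+|\pi_{t,h}-\bw^\top\bX_{t+h}|\leq K'\rho(t+h).
\end{equation}
The Markov property at time $t$ and Lemma \ref{conc}(a) now give
\begin{equation}\label{AK}
 \PP(A_K)\leq C\bigl(K^{-1}m(t)\,\Theta_{\bw,h}(K'\rho(t+h))\bigr)^{-1/2},\qquad t\geq K,\ h\in H([0,t]).
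\end{equation}
Since $H(t)\in H([0,t'])$ for all $t'\geq t$, Lemma \ref{moment} applies with $q=1$ and $h=H(t)$. It gives
\[
 \EE^\circ_\bx\bigl|\bw^\top(\bX_{H(t)}-\ee^{H(t)\tbB}\bx)\bigr|\leq C\rho(t+H(t)),\qquad t\geq K,\ \bx\in[0,Km(t)]^d .
\]
The contribution of the immigration is of no larger order. Indeed, $\sup_h\ee^{-sh}\|\bX_h\|<\infty$ holds $\PP_\bzero$-almost surely by Theorem \ref{growth}, and $\ee^{sH(t)}\leq C\rho(t+H(t))$, because $s\theta<a(1+\theta)$ in case (2). By additivity,
\[
 \varepsilon_n:=\sup_{t\geq K}\ \sup_{\bx\in[0,Km(t)]^d}\PP_\bx\Bigl(\bigl|\bw^\top(\bX_{H(t)}-\ee^{H(t)\tbB}\bx)\bigr|\geq n\rho(t+H(t))\Bigr)\to0\quad\text{as }n\to\infty .
\]
Consider the stopping time
\[
 \tau:=\inf\bigl\{t\geq K:|\bw^\top\ee^{H(t)\tbB}\bX_t-\pi_{t,H(t)}|>(n+K')\rho(t+H(t))\bigr\}.
\]
On $A_K\cap\{\tau<\infty\}$, right continuity and \eqref{predict} give
\[
 \bigl|\bw^\top(\bX_{\tau+H(\tau)}-\ee^{H(\tau)\tbB}\bX_\tau)\bigr|\geq n\rho(\tau+H(\tau)),\qquad\bX_\tau\in[0,Km(\tau)]^d .
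\]
By the strong Markov property, $\PP(A_K\cap\{\tau<\infty\})\leq\varepsilon_n$. On $A_K\cap\{\tau=\infty\}$, \eqref{predict} gives $|\bw^\top\ee^{H(t)\tbB}\bD_t|\leq(n+2K')\rho(t+H(t))$ for all $t\geq K$. Letting $n\to\infty$ and then $K\to\infty$ proves the claim.

By \eqref{Jordan} and the linear independence of the functions $t^j\ee^{\lambda t}$, each $\bv_{\lambda,j}^\top$ is a finite linear combination of vectors $\bv^\top\ee^{h\tbB}$, $h\geq0$. So case (1) with $\bw=\bv$ gives $\bv_{\lambda,j}^\top\bD_t=O(\rho(t))$ almost surely on $A$, for all $\lambda$ and $j$. If $\Re(\lambda)=a$, then case (2) with $\bw=\bv_{\lambda,0}$ gives
\[
 \sum_{j=0}^{d-1}\frac{(\theta t)^j}{j!}\,\bv_{\lambda,j}^\top\bD_t=O(\rho(t)).
\]
Taking $d$ different values of $\theta$ and inverting a Vandermonde matrix, we get $t^j\bv_{\lambda,j}^\top\bD_t=O(\rho(t))$. The processes $\bD$ and $\bX$ have the same jumps. Hence, for all $\lambda$ and $j$, we have $\bv_{\lambda,j}^\top\Delta\bX_t=O(t^{\kappa(\lambda,j)}\ee^{at})$ almost surely on $A$. Now (i) follows from Lemma \ref{series}(b).
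\proofend

\begin{Rem}
For $a<s/2$, statement (iii) of Theorem \ref{general} never holds. We may assume $a>0$. The derivation of \eqref{AK} with $\bw=\bv$ and $h=1$ remains valid. With Lemma \ref{conc}(b) and \eqref{Thetascale} it gives $\PP(A_K)\leq C\rho(t)m(t)^{-1/2}\to0$.
\proofend
\end{Rem}

Our last result concerns convergence in $L_q$, by which we mean that $\EE|Y_t-w|^q\to0$ for some $w\in L_q$. Here $\lambda=s$ is allowed.

\begin{Thm}\label{Lq}
Suppose that \eqref{mean} holds, and let $q\in(1,\infty)$. Let $\bv$ be a non-degenerate left eigenvector for $\lambda\in\sigma(\tbB)$, and let $Y_t$ and $a$ be as in \eqref{Y}. If $Y_t$ converges in $L_q$, then
\begin{equation}\label{basic}
 a\geq\frac s2\qquad\text{and}\qquad\EE|\bv^\top\bX_0|^q+\int_{\{|\bv^\top\bz|>1\}}|\bv^\top\bz|^q\,(\mu+\nu)(\dd\bz)<\infty .
\end{equation}
Conversely, assume \eqref{basic} and put $p:=s/a\in[1,2]$.
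\begin{enumerate}
 \item[\rm(i)] If $q<p$, then $Y_t$ converges in $L_q$ if and only if $\cI_{a,0}(\bv)<\infty$.
 \item[\rm(ii)] If $p<q<2$, then $Y_t$ converges in $L_q$.
 \item[\rm(iii)] If $q\geq2$, then $Y_t$ converges in $L_q$ if and only if $p<2$ and
 \begin{equation}\label{half}
  \EE\|\bX_0\|^{q/2}+\int_{\{\|\bz\|>1\}}\|\bz\|^{q/2}\,(\mu+\nu)(\dd\bz)<\infty .
 \end{equation}
 \item[\rm(iv)] If $q=p<2$, then $\int|\bv^\top\bz|^p\log^+|\bv^\top\bz|\,\mu(\dd\bz)<\infty$ is sufficient for convergence in $L_q$. Under \eqref{xlogx} it is also necessary.
\end{enumerate}
\end{Thm}

\proofbegin
Let $Z_t:=\int_0^t\ee^{-\lambda u}\bv^\top\dd\bL_u$ and $G:=\sum_u\ee^{-2au}|\bv^\top\Delta\bI_u|^2$. The martingale $Y_t-\EE(Y_t)$ has total quadratic variation $[Z]_\infty+G$. For $a>0$ the mean $\EE(Y_t)$ converges. In that case, by the inequalities of Doob and BDG, $Y_t$ converges in $L_q$ if and only if $Y_0\in L_q$ and $\EE[Z]_\infty^{q/2}+\EE(G^{q/2})<\infty$.

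\emph{Necessity.} Let $Y_t$ converge in $L_q$. If $\lambda\ne s$, then Theorem \ref{main} gives $\cI_{a,0}(\bv)<\infty$ and $a\geq s/2$. By Doob's inequality, $Y_0$ and $\Delta^*:=\sup_t|\Delta Y_t|$ are in $L_q$. By \eqref{lower} there is $y_0>0$ such that
\[
 F:=\{\Delta^*\leq y_0\}\cap\{X_{t,\ell}\geq\varepsilon m(t)\text{ for all }t\geq t_0\text{ and all }\ell\}
\]
has positive probability. For $y\geq y_0$, count the jumps with $|\Delta Y_t|>y$, and stop at the first one. Then $\PP(\Delta^*>y)$ is the expected terminal value of the stopped compensator. No such jump occurs on $F$, so
\begin{equation}\label{jumps}
 \PP(\Delta^*>y)\geq\PP(F)\int_{t_0}^\infty(\varepsilon m(t)\mu+\nu)\bigl(|\bv^\top\bz|>y\ee^{at}\bigr)\,\dd t .
\end{equation}
Integrate this against $y^{q-1}\dd y$ over $(y_0,\infty)$. The range $t\in[t_0,t_0+1]$ gives \eqref{basic}. If $q=p$ and $m(t)\asymp\ee^{st}$, then the whole range gives
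\[
 \int\!\int_{t_0}^\infty\bigl(|\bv^\top\bz|^p-y_0^p\ee^{st}\bigr)^+\dd t\,\mu(\dd\bz)<\infty,
\]
which is the condition in (iv).

Let $q\geq2$. By \eqref{Rosenthal},
\begin{equation}\label{bracket}
 \langle Z\rangle_\infty=\sum_{\ell=1}^dC_{\bv,\ell}\int_0^\infty\ee^{-2at}X_{t,\ell}\,\dd t
\end{equation}
is in $L_{q/2}$. Some $C_{\bv,\ell}$ is positive and $\EE(X_{t,\ell})\asymp\ee^{st}$ for $t\geq1$, so $p<2$. For $q=2$, condition \eqref{half} follows from \eqref{mean} and admissibility. For $q>2$, note that $\EE(\bX_{t+h}\,|\,\cF_t)\geq\ee^{h\tbB}\bX_t$ coordinatewise, whence $\EE(\langle Z\rangle_\infty\,|\,\cF_t)\geq\ee^{-2at}\|\bX_t\|/C$. By Doob's inequality, $\sup_t\ee^{-2at}\|\bX_t\|\in L_{q/2}$. The argument leading to \eqref{jumps}, applied to the jumps of $\ee^{-2at}\bX_t$, now gives \eqref{half}.

\emph{Sufficiency.} Case (i) was treated in the proof of Theorem \ref{main}. In the other cases $p<2$ and $q\geq p$, and we will not use that $\bv$ is non-degenerate. We have $G^{1/2}\leq\sum_{n\geq0}\ee^{-an}\eta_n^{1/2}$, where the variables $\eta_n:=\sum_{n<u\leq n+1}|\bv^\top\Delta\bI_u|^2$ are identically distributed and infinitely divisible. By \eqref{basic} and \cite[Theorem 25.3]{Sato}, $\EE(\eta_0^{q/2})<\infty$. So $\EE(G^{q/2})<\infty$.

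Let $q\leq2$. As in \cite{BPP}, we separate the jumps of $Z$ according to their size. The continuous part and the jumps of modulus at most $1$ have expected quadratic variation at most
\[
 C\int_0^\infty\ee^{(s-2a)t}\biggl(1+\int_{\{|\bv^\top\bz|\leq\ee^{at}\}}|\bv^\top\bz|^2\mu(\dd\bz)\biggr)\dd t
 \leq C+C\int_{\{|\bv^\top\bz|>1\}}|\bv^\top\bz|^p\mu(\dd\bz)<\infty .
\]
For the remaining jumps,
\[
 \EE\Bigl(\sum_{|\Delta Z_t|>1}|\Delta Z_t|^2\Bigr)^{q/2}
 \leq C\int_{\{|\bv^\top\bz|>1\}}|\bv^\top\bz|^q\int_0^{a^{-1}\log|\bv^\top\bz|}\ee^{(s-qa)t}\,\dd t\,\mu(\dd\bz).
\]
This is finite by \eqref{basic} if $q>p$, and by the condition in (iv) if $q=p$.

For $q>2$ we use induction on $\lceil\log_2q\rceil$, a familiar device for Perron martingales (see, e.g., \cite{XLL}). By \eqref{half}, the sufficiency part applies to the eigenvector $\bu$ with exponent $q/2$. So the $L_{q/2}$-norm of $\|\bX_t\|$ is at most $C\ee^{st}$. By \eqref{bracket} and Minkowski's inequality, $\langle Z\rangle_\infty\in L_{q/2}$. Also $\EE\sum_t|\Delta Z_t|^q\leq C\int_0^\infty\ee^{(s-qa)t}\dd t\int|\bv^\top\bz|^q\mu(\dd\bz)<\infty$. We conclude by \eqref{Rosenthal}.
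\proofend

\appendix
\vspace*{5mm}
\noindent{\bf\Large Appendix}

\section{On the growth rate of multi-type CBI processes}\label{app_growth}

\begin{Thm}\label{growth}
{\rm(a)} If \eqref{log} holds, then $\bX_t/m(t)\to w_*\tbu$ almost surely, where $w_*$ is a finite non-negative random variable and $\{w_*>0\}=S$ up to a null set. If \eqref{log} fails, then $\limsup_{t\to\infty}\ee^{-bt}\|\bX_t\|=\infty$ almost surely for every $b>0$.

{\rm(b)} We have $\PP(S)>0$, and $\PP(S)=1$ if $(\Bbeta,\nu)\ne(\bzero,0)$. There are $\varepsilon>0$ and $t_0\geq0$ such that
\begin{equation}\label{lower}
 \PP\bigl(X_{t,\ell}\geq\varepsilon m(t)\text{ for all }t\geq t_0\text{ and all }\ell\bigr)\geq\varepsilon .
\end{equation}

{\rm(c)} The function $\ee^{-st}m(t)$ is non-increasing, and its limit is positive if and only if \eqref{xlogx} holds.
\end{Thm}

In particular, $\ee^{-st}\bX_t$ has an almost sure finite limit if and only if \eqref{log} holds. The limit is then non-zero on $S$ under \eqref{xlogx}, and zero otherwise.

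\medskip
\proofbegin
Let $\bu_x$ be the left eigenvector of $\tbB_x$ for $s(\tbB_x)$ with $\bu_x^\top\tbu=1$. As $s$ is a simple eigenvalue, $\bu_x$ is a smooth function of $\tbB_x$ for large $x$. The entries of $\bT_x$ are right continuous and decrease to $0$. Hence, for large $x$, the function $x\mapsto\bu_x$ is right continuous, it tends to $\bu$, and its total variation on $[x,\infty)$ is at most $C\|\bT_x\|$.

(c) By \eqref{m},
\[
 st-\log\frac{m(t)}{x_0}=\int_{x_0}^{m(t)}\frac{s-s(\tbB_x)}{x\,s(\tbB_x)}\,\dd x .
\]
For large $x$ we have $s-s(\tbB_x)=\bu_x^\top\bT_x\tbu\asymp\int_{\{\|\bz\|>x\}}\|\bz\|\,\mu(\dd\bz)$. Fubini's theorem gives (c).

(a) For $b>0$, the number of atoms $(t,\br)$ of $M$ with $\|\br\|>\ee^{bt}$ is Poisson distributed with mean $b^{-1}\int\log^+\|\br\|\,\nu(\dd\br)$. If \eqref{log} fails, then such atoms occur at arbitrarily large times, for every $b$. This proves the second assertion. Assume \eqref{log} from now on. Then
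\begin{equation}\label{Iconv}
 \Bigl\|\int_0^\infty\ee^{-bt}\,\dd\bI_t\Bigr\|<\infty\quad\text{almost surely},\qquad b>0,
\end{equation}
because only finitely many atoms have $\|\br\|>\ee^{bt/2}$, and the contribution of the others has finite mean.

Put $\Lambda(x):=x^{-2}\bigl(1+\int_{\{\|\bz\|\leq x\}}\|\bz\|^2\mu(\dd\bz)\bigr)+\mu(\|\bz\|>x)$. Admissibility gives $\int_1^\infty\Lambda(x)\,\dd x<\infty$, so
\[
 \delta(T):=\int_T^\infty m(t)\Lambda(m(t))\,\dd t\leq\frac2s\int_{m(T)}^\infty\Lambda(x)\,\dd x\to0\qquad\text{as }T\to\infty .
\]
For $T\geq0$, define $\bL^T$ as $\bL$, but with the jump integrals restricted to $\|\bz\|\leq m(T+u)$. Let $\bJ^T$ be the uncompensated sum of the other jumps of $\bL$. Then
\begin{equation}\label{trunc}
 \dd\bX_t=\tbB_{m(T+t)}\bX_t\,\dd t+\dd\bL^T_t+\dd\bJ^T_t+\dd\bI_t .
\end{equation}

Let $E$ be the event that $\bu^\top\bX_t/m(t)$ has a limit in $(0,\infty)$. We first show that
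\begin{equation}\label{large}
 \PP_\bx(E)\to1\qquad\text{as }\|\bx\|\to\infty .
\end{equation}
For large $\|\bx\|$, define $T$ by $m(T)=\bu^\top\bx$, and put $V_t:=\bu_{m(T+t)}^\top\bX_t/m(T+t)$. Then $V_0\to1$ as $\|\bx\|\to\infty$. We integrate by parts using \eqref{trunc}. The drift terms cancel because $m'=s(\tbB_m)m$, and we get
\[
 \dd V_t=\frac{\bX_{t-}^\top\,\dd\bu_{m(T+t)}}{m(T+t)}+\frac{\bu_{m(T+t)}^\top}{m(T+t)}\bigl(\dd\bL^T_t+\dd\bJ^T_t+\dd\bI_t\bigr).
\]
Let $\tau:=\inf\{t:|V_t-1|\geq1/2\}$. For $0<t\leq\tau$ we have $\|\bX_{t-}\|\leq Cm(T+t)$, with $C$ independent of $\bx$. So the four terms, stopped at $\tau$, satisfy the following bounds.
\begin{itemize}
 \item The first has total variation at most $C\|\bT_{m(T)}\|$.
 \item The second is a martingale with second moment at most $C\delta(T)$.
 \item The third vanishes except with probability at most $C\delta(T)$.
 \item The fourth is increasing and at most $Cm(T)^{-1}\|\int_0^\infty\ee^{-st/2}\dd\bI_t\|$.
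\end{itemize}
By Doob's inequality and \eqref{Iconv}, with probability tending to $1$ we have $\tau=\infty$ and $V_t$ converges to a limit in $[1/2,3/2]$. Since $\bu_x\to\bu$ and $m(T+t)/m(t)\to\ee^{sT}$, this proves \eqref{large}.

By \eqref{mratio}, the event $E$ is invariant under time shifts. The strong Markov property at the first time when $\|\bX_t\|\geq n$ gives $\PP(S\setminus E)\leq\sup_{\|\bx\|\geq n}\PP_\bx(E^c)\to0$. Outside $S$ we have $\bX_t/m(t)\to\bzero$. Hence $w_*:=\lim_t\bu^\top\bX_t/m(t)$ exists and is finite, and $\{w_*>0\}=S$ up to a null set.

In particular, $\|\bX_t\|=O(m(t))$ almost surely. Since $\delta(0)<\infty$, the local martingale $\int m^{-1}\dd\bL^0$ converges and $\bJ^0$ has finitely many jumps. Together with \eqref{Iconv}, this shows that $\bs R_t:=\int_0^tm^{-1}\dd(\bL^0+\bJ^0+\bI)$ converges almost surely. For fixed $h>0$, \eqref{trunc} and integration by parts give
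\[
 \bX_{t+h}-\ee^{h\tbB}\bX_t=\int_t^{t+h}\ee^{(t+h-u)\tbB}\bigl(m(u)\,\dd\bs R_u-\bT_{m(u)}\bX_u\,\dd u\bigr)=o(m(t)).
\]
Dividing by $m(t+h)$, we get
\[
 \limsup_{t\to\infty}\Bigl\|\frac{\bX_t}{m(t)}-w_*\tbu\Bigr\|\leq\bigl\|\ee^{-sh}\ee^{h\tbB}-\tbu\bu^\top\bigr\|\,\limsup_{t\to\infty}\frac{\|\bX_t\|}{m(t)} .
\]
Letting $h\to\infty$, as in \cite{KPR,BPP}, completes the proof of (a).

(b) Let $\bx\ne\bzero$. By additivity, $\PP^\circ_\bx(S^c)^n=\PP^\circ_{n\bx}(S^c)$, which tends to $0$ by \eqref{large}. So $\PP_\bx(S)\geq\PP^\circ_\bx(S)>0$. If $(\Bbeta,\nu)\ne(\bzero,0)$, then $\PP_\bzero(\bX_t\ne\bzero)>0$ for some $t$ by \eqref{SDE}. Hence $\inf_\bx\PP_\bx(S)\geq\PP_\bzero(S)>0$, and L\'evy's zero-one law gives $\PP(S)=1$. Under \eqref{log}, the bound \eqref{lower} follows from (a). In general, restrict $\nu$ to a ball so large that the process remains non-trivial. By additivity, the restricted process is stochastically smaller than $\bX$, so \eqref{lower} follows.
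\proofend

\section{On the convergence of some stochastic integrals}\label{app_int}

\begin{Lem}\label{series}
Let $\bw\in\CC^d$, $a\in(0,s)$, $\kappa\in\RR$ and $\rho(t)=(1+t)^\kappa\ee^{at}$. Write $\cI:=\cI_{a,\kappa}(\bw)$ and $\cJ:=\cJ_{a,\kappa}(\bw)$. Choose $y_0$ such that for $y>y_0$ the set $\{t\geq0:\rho(t)<y\}$ is an interval $[0,t(y))$ with $t(y)\geq1$.

{\rm(a)} $\cJ<\infty$ if and only if $\int_{\{|\bw^\top\bz|>y_0\}}m(t(|\bw^\top\bz|))\,\mu(\dd\bz)<\infty$. Always $\cJ\leq\cI$, and if $a>s/2$, then $\cJ<\infty$ implies $\cI<\infty$.

{\rm(b)} If \eqref{log} holds and $\cJ=\infty$, then $\limsup_{t\to\infty}|\bw^\top\Delta\bX_t|/\rho(t)=\infty$ almost surely on $S$.

{\rm(c)} Suppose that \eqref{log} holds, and let $g:\RR_+\to\CC$ be continuous with $|g|=1/\rho$. If $\cI<\infty$, then $\int_0^tg(u)\bw^\top\dd\bU_u$ converges almost surely as $t\to\infty$. If $\cI=\infty$, then it is almost surely unbounded on $S$.
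\end{Lem}

\proofbegin
We will use \eqref{mratio} together with
\begin{equation}\label{rhoratio}
 (1+h)^{-|\kappa|}\ee^{ah}\leq\frac{\rho(t+h)}{\rho(t)}\leq(1+h)^{|\kappa|}\ee^{ah},\qquad t,h\geq0 .
\end{equation}

(a) These bounds give, uniformly in $y>y_0$,
\[
 \int_0^{t(y)}m(t)\,\dd t\asymp\int_0^{t(y)}\frac{y\,m(t)}{\rho(t)}\,\dd t\asymp m(t(y)),
\]
and, if $a>s/2$, also $\int_{t(y)}^\infty y^2\rho(t)^{-2}m(t)\,\dd t\leq Cm(t(y))$. Put $y=|\bw^\top\bz|$ and integrate against $\mu$. This gives (a), and shows that $\cJ<\infty$ implies
\begin{equation}\label{comp}
 \int_0^\infty\frac{m(t)}{\rho(t)}\int_{\{|\bw^\top\bz|>\rho(t)\}}|\bw^\top\bz|\,\mu(\dd\bz)\,\dd t<\infty .
\end{equation}
Here the set $\{|\bw^\top\bz|\leq y_0\}$ makes a finite contribution to $\cJ$ and to \eqref{comp}, and also to $\cI$ if $a>s/2$. The reason is that $\inf\rho>0$ and $|\bw^\top\bz|^2$ is $\mu$-integrable on this set.

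(b) Given $K$, choose $h$ with $K\rho(t)\leq\rho(t+h)$ for all $t$. Since $m(t+h)\leq\ee^{sh}m(t)$, we get $\int_0^\infty m(t)\mu(|\bw^\top\bz|>K\rho(t))\,\dd t=\infty$. The number of jumps of $\bL$ with $|\bw^\top\Delta\bL_t|>K\rho(t)$ has compensator $\sum_\ell\int X_{t,\ell}\,\mu_\ell(|\bw^\top\bz|>K\rho(t))\,\dd t$. By Theorem \ref{growth}, this diverges almost surely on $S$. So on $S$ there are infinitely many such jumps, for every $K$.

(c) By \eqref{Iconv}, $\int g\,\bw^\top\dd\bI$ converges. If $\cJ=\infty$, then $\cI=\infty$ and the assertion follows from (b). Let $\cJ<\infty$. Since $\|\bX_t\|=O(m(t))$, almost surely only finitely many jumps satisfy $|\bw^\top\Delta\bL_t|>\rho(t)$. By \eqref{comp}, the term which compensates them in $\int g\,\bw^\top\dd\bL$ converges absolutely. What remains is a local martingale $Z$ with jumps of modulus at most $1$ and
\[
 \langle Z\rangle_\infty=\sum_{\ell=1}^d\int_0^\infty\frac{X_{t,\ell}}{\rho(t)^2}\biggl(2c_\ell|w_\ell|^2+\int_{\{|\bw^\top\bz|\leq\rho(t)\}}|\bw^\top\bz|^2\mu_\ell(\dd\bz)\biggr)\dd t .
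\]
By Theorem \ref{growth}, this is almost surely finite if $\cI<\infty$, and almost surely infinite on $S$ if $\cI=\infty$.
\proofend

\section{On the concentration of projections}\label{app_conc}

By \eqref{Laplace}, under $\PP^\circ_\bx$ the vector $\bX_h$ is infinitely divisible on $\RR_+^d$, and its L\'evy measure has the form $\sum_\ell x_\ell\Pi_{h,\ell}$. Put $\Pi_h:=\sum_\ell\Pi_{h,\ell}$. For $\bw\in\CC^d$ and $R>0$, define
\begin{equation}\label{Theta}
 \Theta_{\bw,h,\ell}(R):=\int_{\cU_d}\Bigl(1\wedge\frac{|\bw^\top\bz|^2}{R^2}\Bigr)\Pi_{h,\ell}(\dd\bz),\qquad\Theta_{\bw,h}:=\sum_{\ell=1}^d\Theta_{\bw,h,\ell}.
\end{equation}
These functions are non-increasing in $R$, and
\begin{equation}\label{Thetascale}
 \Theta_{\bw,h,\ell}(KR)\geq K^{-2}\,\Theta_{\bw,h,\ell}(R),\qquad K\geq1 .
\end{equation}
We use the inequality of Le Cam and Esseen, see Petrov \cite[Chapter III, \S1]{Petrov}. It states that a real infinitely divisible random variable $\eta$ with L\'evy measure $\Pi$ satisfies, with an absolute constant $C$,
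\begin{equation}\label{Esseen}
 \sup_{y\in\RR}\PP(|\eta-y|\leq R)\leq C\biggl(\int_\RR\Bigl(1\wedge\frac{x^2}{R^2}\Bigr)\Pi(\dd x)\biggr)^{-1/2},\qquad R>0 .
\end{equation}

\begin{Lem}\label{conc}
{\rm(a)} There is an absolute constant $C$ such that for all $\bw$, $\bx$, $h$ and $R$,
\[
 \sup_{\zeta\in\CC}\PP_\bx(|\bw^\top\bX_h-\zeta|\leq R)\leq C\Bigl(\sum_{\ell=1}^dx_\ell\,\Theta_{\bw,h,\ell}(R)\Bigr)^{-1/2}.
\]

{\rm(b)} Let $\bv\in\CC^d$ be non-degenerate. Then, for every $\ell$, the variable $\bv^\top\bX_1$ is not constant under $\PP^\circ_{\be_\ell}$, and $\Theta_{\bv,1,\ell}(1)>0$. Moreover,
\[
 \sup_{\zeta\in\CC}\PP_\bx(|\bv^\top\bX_1-\zeta|\leq R)\leq CR\|\bx\|^{-1/2},\qquad R\geq1,\ \bx\in\cU_d .
\]

{\rm(c)} If $\bv$ is non-degenerate and \eqref{log} fails, then $\limsup_{t\to\infty}\ee^{-bt}|\bv^\top\bX_t|=\infty$ almost surely for every $b>0$.
\end{Lem}

\proofbegin
(a) Adding an independent variable does not increase the left side, so we may replace $\PP_\bx$ by $\PP^\circ_\bx$. We have $1\wedge(y_1^2+y_2^2)\leq(1\wedge y_1^2)+(1\wedge y_2^2)$. So for the real or the imaginary part of $\bw^\top\bX_h$, the integral in \eqref{Esseen} is at least $\frac12\sum_\ell x_\ell\Theta_{\bw,h,\ell}(R)$. Apply \eqref{Esseen} to that part.

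(b) Suppose that $\bv^\top\bX_1$ is constant under $\PP^\circ_{\be_\ell}$, and put $\bw(t)^\top:=\bv^\top\ee^{(1-t)\tbB}$. Then the martingale $\bw(t)^\top\bX_t$, $t\in[0,1]$, is constant. So its expected quadratic variation
\[
 \sum_{k=1}^d\int_0^1C_{\bw(t),k}\,\be_k^\top\ee^{t\tbB}\be_\ell\,\dd t
\]
is zero. Since $\ee^{t\tbB}$ has positive entries, $\bw(t)$ lies in the linear space $\{\bw:C_{\bw,k}=0\text{ for all }k\}$ for almost every $t\in[0,1]$, and by continuity for every such $t$. Differentiating repeatedly at $t=1$ shows that $\bv$ is degenerate, a contradiction. The law of $\bv^\top\bX_1$ has no Gaussian part, so $\Theta_{\bv,1,\ell}(1)>0$. The bound follows from (a) and \eqref{Thetascale}.

(c) By Theorem \ref{growth}, $\sigma_n:=\inf\{t\geq n:\|\bX_t\|\geq\ee^{4bt}\}$ is almost surely finite. By (b) and the strong Markov property,
\[
 \PP\bigl(|\bv^\top\bX_{\sigma_n+1}|\leq\ee^{b(\sigma_n+1)}\bigr)\leq C\ee^{-bn}.
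\]
Since $b$ is arbitrary, the Borel--Cantelli lemma gives (c).
\proofend

\begin{Lem}\label{moment}
Let $\rho(t)=(1+t)^\kappa\ee^{at}$ with $a>0$ and $\kappa\in\RR$. Let $q\in[1,2]$ satisfy $qa<s$, and let $K\geq1$. There is a constant $C$, not depending on $\bw$, $h$, $t$ or $\bx$, with the following property. If $\bw\in\CC^d$ and $h,t\geq0$ satisfy
\[
 m(t')\,\Theta_{\bw,h}\bigl(K\rho(t'+h)\bigr)\leq K\qquad\text{for all }t'\geq t,
\]
then
\[
 \EE^\circ_\bx\bigl|\bw^\top(\bX_h-\ee^{h\tbB}\bx)\bigr|^q\leq C\Bigl(1+\frac{\|\bx\|}{m(t)}\Bigr)\rho(t+h)^q,\qquad\bx\in\RR_+^d .
\]
\end{Lem}

\proofbegin
Since $\EE^\circ_\bx(\bX_h)=\ee^{h\tbB}\bx$, the variable $\bw^\top(\bX_h-\ee^{h\tbB}\bx)$ has the law of the integral of $\bw^\top\bz$ against a compensated Poisson random measure. Its intensity is $\sum_\ell x_\ell\Pi_{h,\ell}\leq\|\bx\|\Pi_h$. Put $R_k:=K\rho(t+k+h)$ for $k=0,1,\dots$. The integral over $\{|\bw^\top\bz|\leq R_0\}$ has second moment at most
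\[
 \|\bx\|R_0^2\,\Theta_{\bw,h}(R_0)\leq KR_0^2\,\frac{\|\bx\|}{m(t)},
\]
so its $q$-th moment satisfies the required bound. Every $y>R_0$ lies in some interval $(R_k,R_{k+1}]$, and $\Pi_h(|\bw^\top\bz|>R_k)\leq\Theta_{\bw,h}(R_k)\leq K/m(t+k)$. By the BDG inequality and $q\leq2$, the $q$-th moment of the remaining integral is at most
\[
 C\|\bx\|\int_{\{|\bw^\top\bz|>R_0\}}|\bw^\top\bz|^q\,\Pi_h(\dd\bz)\leq C\|\bx\|\sum_{k=0}^\infty\frac{R_{k+1}^q}{m(t+k)}\leq C\,\frac{\|\bx\|}{m(t)}\,R_0^q .
\]
The last step uses \eqref{mratio}, \eqref{rhoratio} and $qa<s$.
\proofend

\end{document}
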